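\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\zzc}{\ensuremath{\langle 0,0,\gamma\rangle}}
\newcommand{\zbz}{\ensuremath{\langle 0,\beta,0\rangle}}

\begin{document}

\title{Relaxed Clustered Planarity without Biconnectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Angelini, Da Lozzo, Di Battista, Frati, Patrignani, and Roselli relaxed clustered planarity by letting the regions of the clusters cross one another. For biconnected graphs, they gave a polynomial-time algorithm that looks for a planar embedding in which every cluster has a region without edge-region crossings. They asked for an extension to graphs with cutvertices.

We solve this embedding problem in polynomial time for all graphs, connected or not, and even for overlapping clusters. In particular, we decide in polynomial time whether an arbitrary flat clustered graph has a drawing with only region-region crossings. For deeper hierarchies, we point out that their embedding condition does not guarantee that the regions can be nested. When nesting is required, we prove that the problem is NP-hard already for hierarchies of height three and biconnected series-parallel graphs. Finally, for drawings with only edge-region crossings, we lower their $O(n^3)$ bound on the number of crossings to the optimal $O(n^2)$.
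\end{abstract}

\noindent\textsf{clustered planarity, Hanani--Tutte theorem, NP-hardness}

\section{Introduction}

A \emph{clustered graph} $C(G,T)$ is a graph $G$ together with a rooted tree $T$ having the vertices of $G$ as leaves. The leaves below an internal node of $T$ form a \emph{cluster}. To draw $C(G,T)$, one draws $G$ and surrounds each cluster by a simple closed region, which must contain the regions of its subclusters. An \emph{$\langle\alpha,\beta,\gamma\rangle$-drawing} has $\alpha$ edge-edge, $\beta$ edge-region, and $\gamma$ region-region crossings. The case $\alpha=\beta=\gamma=0$ is the \emph{c-planarity} of Feng, Cohen, and Eades~\cite{fce}.

Angelini et al.~\cite{relax} introduced these drawings. They proved that, if $G$ is planar, a \zbz-drawing always exists, whereas a \zzc-drawing may fail to exist for every $\gamma$. Their main algorithmic result~\cite[Theorem~4]{relax} is a polynomial-time test for \zzc-drawings when $G$ is \emph{biconnected}, and they left graphs with cutvertices as an open problem.

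Their test searches for a planar embedding of $G$ in which each cluster, taken alone, has a region without edge-region crossings~\cite[Lemma~1]{relax}. We call such an embedding with such regions a \emph{loose drawing}. If $C(G,T)$ is \emph{flat}, that is, $T$ has height at most two, loose drawings and \zzc-drawings exist for the same instances. In~\cite{relax} this equivalence is stated for all hierarchies. However, regions chosen one at a time cannot always be nested, as a five-vertex example in Section~\ref{se:preliminaries} shows. So there are two problems to consider, and we treat both.

The closest results we know of are the following.
\begin{itemize}
\item C-planarity can be tested in polynomial time, by Fulek and T\'oth~\cite{ft}; a faster algorithm is due to Bl\"asius, Fink, and Rutter~\cite{bfr}. Both use the disjointness of the cluster boundaries, which is the requirement relaxed here.
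\item Athenst\"adt and Cornelsen~\cite{ac} handle overlapping clusters in graphs with cutvertices. Chen, He, and Kao~\cite{chk} find embeddings in which prescribed vertex sets touch a common face. Both algorithms need every given set to induce a connected subgraph.
\item Fulek, Kyn\v{c}l, Malinovi\'c, and P\'alv\"olgyi~\cite{fkmp} extend the Hanani--Tutte theorem~\cite{hanani,tutte} to c-planarity with two clusters or with connected clusters. This gives tests by linear algebra over $\mathbb Z_2$. They also show that the extension fails for three clusters.
\end{itemize}

We prove the following results, which are summarized in Table~\ref{tab:results}.
\begin{enumerate}
\item In Section~\ref{sse:beta} we construct \zbz-drawings with $\beta\in O(n^2)$. This closes the gap between $\Omega(n^2)$ and $O(n^3)$ left in~\cite{relax}.
\item In Section~\ref{sse:gamma} we prove our main result: the existence of a loose drawing can be tested in polynomial time, with no connectivity assumption on the graph or on the clusters. Hence \zzc-drawings can be tested for all flat clustered graphs. More generally, given any vertex sets $S_1,\dots,S_k$, one linear system over $\mathbb Z_2$ decides whether $G$ has a planar drawing in which each $S_i$ lies in a single face of $G-S_i$.
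\item In Section~\ref{se:complexity} we prove that testing for a \zzc-drawing, with nested regions, is NP-hard when $T$ has height three, even if $G$ is biconnected. Thus, unless $\mathrm P=\mathrm{NP}$, two is the largest tractable height, and \cite[Theorem~4]{relax} has to be read as a statement about loose drawings.
\end{enumerate}

\begin{table}[tb]
\centering
\begin{tabular}{|l||c|c|}
\hline
 & Angelini et al.~\cite{relax} & This paper\\
\hline\hline
loose drawings, any $T$ & in P for biconnected $G$ & in P for all $G$ (Th.~\ref{th:loose})\\
\zzc-drawings, flat $T$ & in P for biconnected $G$ & in P for all $G$ (Cor.~\ref{cor:flat})\\
\zzc-drawings, height three & see Section~\ref{se:preliminaries} & NP-hard (Th.~\ref{th:hard})\\
worst-case $\beta$ in \zbz-drawings & $\Omega(n^2)$ and $O(n^3)$ & $\Theta(n^2)$ (Th.~\ref{th:beta})\\
\hline
\end{tabular}
\caption{Earlier and new results.}
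\label{tab:results}
\end{table}

Definitions and two basic lemmas are in Section~\ref{se:preliminaries}, and open problems are in Section~\ref{se:open}.

\section{Preliminaries}\label{se:preliminaries}

Graphs are simple, curves are polygonal, and regions are closed topological discs in the plane. Edges and region boundaries are in general position; in our constructions a small perturbation achieves this. We write $G=(V,E)$ and $n=|V|$, and we identify a cluster with its vertex set. Distinct internal nodes of $T$ are assumed to give distinct sets, so there are fewer than $2n$ clusters. The \emph{height} of $T$ is the largest number of edges on a root-to-leaf path.

The region $R(\mu)$ of a cluster $\mu$ has the vertices of $\mu$ in its interior and contains no other vertex. As in~\cite{relax}, an edge that crosses the boundary of $R(\mu)$ exactly $t$ times accounts for $\lfloor t/2\rfloor$ edge-region crossings. We say that $R(\mu)$ \emph{fits} $\mu$ if it has no edge-region crossing. In this case $R(\mu)$ contains $G[\mu]$, avoids $G-\mu$, and meets every other edge in one arc that starts at the end of the edge in $\mu$.

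\begin{definition}
A \emph{loose drawing} of $C(G,T)$ is a planar drawing of $G$ with a fitting region $R(\mu)$ for every cluster $\mu$. It is a \emph{\zzc-drawing} if, in addition, $R(\mu)\subseteq R(\nu)$ whenever $\mu$ is a descendant of $\nu$.
\end{definition}

The second notion is the one defined in~\cite{relax}. The number $\gamma$ of region-region crossings is unrestricted throughout.

A set $S\subseteq V$ is \emph{unseparated} in a planar drawing of $G$ if no cycle of $G-S$ has vertices of $S$ on both sides. Two points off a plane graph lie in the same face exactly when no cycle separates them. Hence $S$ is unseparated if and only if it lies in one face of $G-S$. This property is the same in the plane and on the sphere.

The next lemma is \cite[Lemma~1]{relax} for a single cluster; see also~\cite{fkmp}. We include a proof that covers disconnected graphs.

\begin{lemma}\label{le:one}
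Let $\Gamma$ be a planar drawing of $G$ and let $\emptyset\ne\mu\subseteq V$. Some region fits $\mu$ if and only if (i)~$\mu$ is unseparated, and (ii)~no cycle of $G[\mu]$ has a vertex of $V\setminus\mu$ in its interior.
\end{lemma}

\begin{proof}
A fitting region is connected and avoids $G-\mu$, which gives (i). It contains every cycle of $G[\mu]$ together with its interior, which gives (ii).

Conversely, assume (i) and (ii). If $G[\mu]$ is disconnected, then by (i) some curve avoiding $G-\mu$ joins two of its components. Each point where this curve meets $\Gamma$ is a vertex of $\mu$ or lies on an edge incident to $\mu$, and so is associated with a unique component of $G[\mu]$. Some piece of the curve therefore runs through a single face between points associated with different components. This face is incident to a vertex of each of the two components, and we draw a new edge between these vertices in the face. The graph $G-\mu$ is unchanged and $G[\mu]$ gains no cycle, so (i) and (ii) still hold. We repeat this until $G[\mu]$ is connected.

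By (ii), the bounded faces of $G[\mu]$ now contain no part of the rest of the graph. A thin neighborhood of the union of $G[\mu]$ and its bounded faces is a disc that fits $\mu$. It still fits after the new edges are deleted.
\end{proof}

In~\cite{relax}, Condition~(i) is phrased as the connectivity of the graph on $\mu$ in which two vertices are adjacent when they share a face. The proof above shows that (i) implies this connectivity. The converse holds because a cycle avoiding two vertices of a face cannot separate them. So the condition tested in~\cite{relax} is exactly the existence of a loose drawing.

\begin{lemma}\label{le:nest}
Suppose that every cluster other than the root and its children induces a connected subgraph. If $C(G,T)$ has a loose drawing, then it has a \zzc-drawing.
\end{lemma}

\begin{proof}
Keep the regions of the children of the root, and give the root a disc containing everything. Treat the remaining clusters top-down. Let $\mu$ be one of them and let $\nu$ be its parent. The interior of $R(\nu)$ contains $G[\mu]$, hence also its bounded faces. Since $G[\mu]$ is connected, the proof of Lemma~\ref{le:one} shows that a thin neighborhood of their union fits $\mu$. We take it thin enough to lie in $R(\nu)$.
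\end{proof}

The hypothesis of Lemma~\ref{le:nest} cannot be dropped. Let $G$ be the wheel with rim $(a,p,b,q)$ and hub $z$, and take the clusters $\mu=\{a,b\}$ and $\nu=\{a,b,z\}$. The graphs $G[\mu]$, $G-\mu$, $G[\nu]$, and $G-\nu$ are forests, so a loose drawing exists by Lemma~\ref{le:one}. Suppose that $R(\mu)\subseteq R(\nu)$ in some loose drawing. Draw an edge $ab$ inside $R(\mu)$ and an edge $pq$ outside $R(\nu)$. The first avoids $pz$, $qz$, and $pq$, and the second avoids $az$ and $bz$. We get a drawing of $K_5$ in which no two independent edges cross, contrary to the Hanani--Tutte theorem.

\section{Drawings with One Type of Crossings}

We consider edge-region crossings first, and region-region crossings afterwards.

\subsection{Drawings with Edge-Region Crossings}\label{sse:beta}

We use a result of Kaufmann and Wiese~\cite{kw}: every planar graph has a subdivision, with at most one new vertex per edge, that admits a two-page book embedding. This is a planar drawing with the vertices on a horizontal line and each edge entirely above or below it. As in simultaneous embedding~\cite{ek}, we let one structure determine the abscissae and the other one the ordinates.

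\begin{theorem}\label{th:beta}
Let $C(G,T)$ be a clustered graph with $k$ clusters such that $G$ is planar. Then $C(G,T)$ has a \zbz-drawing with $\beta\le 4k|E|\in O(n^2)$, in which all regions are axis-parallel rectangles.
\end{theorem}

\begin{proof}
Take a subdivision of $G$ with a two-page book embedding as above, and give its vertices the abscissae $1,\dots,N$ in their order along the line. Give the vertices of $G$ the ordinates $1,\dots,n$ in the order of a depth-first traversal of $T$. Give the subdivision vertices ordinate $1$.

Draw an edge of the upper page as follows. From each end, draw a segment up to the line $y=n+1$, changing the abscissa by less than $1/3$; then join the two segments above that line. Draw the edges of the lower page symmetrically, using the line $y=0$. Segments at different vertices are disjoint. If the segments at each vertex are ordered as in the book embedding, the joins can be drawn without crossings. This gives a planar drawing of $G$ in which each edge has at most four segments in the strip $0\le y\le n+1$.

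The ordinates of a cluster $\mu$ form an interval $\{a,\dots,b\}$. Let $d<n+1$ be the depth of $\mu$ in $T$, let $\delta=d/(3n+3)$, and set
\[
R(\mu)=[-1+\delta,\;N+2-\delta]\times[a-\tfrac13+\delta,\;b+\tfrac13-\delta].
\]
These rectangles contain the right vertices. They are strictly nested along $T$ and disjoint for unrelated clusters. No edge meets a vertical side, and each segment crosses each horizontal side at most once. An edge thus crosses the boundary of a rectangle at most eight times, which accounts for at most four edge-region crossings.
\end{proof}

The bound is asymptotically tight, since some clustered graphs with planar $G$ have $\beta\in\Omega(n^2)$ in every \zbz-drawing~\cite[Corollary~1]{relax}.

\subsection{Drawings with Region-Region Crossings}\label{sse:gamma}

By Lemma~\ref{le:one}, we have to control on which side of a cycle a vertex lies. First, we express this information by unknowns over $\mathbb Z_2$, subject to the classical equations of the Hanani--Tutte planarity test~\cite{tutte,fkmp}. Second, we derive three identities from these equations. Third, we turn any solution into a planar drawing that keeps unseparated \emph{all} the sets that the solution declares unseparated. Splitting a graph along a cycle, as we do in the third step, goes back to Auslander and Parter~\cite{ap}; cycles also drive the proof of the Hanani--Tutte theorem in~\cite{pss}. What is new here is that the splitting can preserve all these sets at once.

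Call a graph \emph{subdivided} if no two vertices of degree at least three are adjacent. Subgraphs of a subdivided graph are subdivided, and its cycles have no chords.

Fix a linear order $<$ on the vertices, and let $[u<w]$ be $1$ if $u<w$ and $0$ otherwise. Consider values $x(e,v)\in\mathbb Z_2$, one for each edge $e$ and each vertex $v$. All sums involving these values are taken in $\mathbb Z_2$. For a set $A$ of edges, let $x(A,v)=\sum_{e\in A}x(e,v)$. For edges $e$ and $f$, not necessarily distinct, let
\[
\langle e,f\rangle=\sum_{w\in f}x(e,w)+\sum_{u\in e}x(f,u)+\sum_{u\in e}\sum_{w\in f}[u<w].
\]

\begin{definition}
We call $x$ a \emph{side assignment} if $\langle e,f\rangle=0$ for all edges $e,f$ with no common end. A set $S$ of vertices is \emph{$x$-unseparated} if, for every cycle $K$ of $G-S$, the value $x(K,s)$ is the same for all $s\in S$.
\end{definition}

\begin{lemma}\label{le:rays}
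For every planar drawing $\Gamma$ of $G$ there is a side assignment $x_\Gamma$ with the following property. For every cycle $K$ and every vertex $v$ not on $K$, we have $x_\Gamma(K,v)=1$ if and only if $v$ lies inside $K$.
\end{lemma}

\begin{proof}
After a homeomorphism of the plane, the vertices lie on a horizontal line in the order $<$, and the edges are in general position with respect to the upward rays $\rho_v$ from the vertices $v$. For $v\notin e$, let $x_\Gamma(e,v)$ be the parity of the number of crossings of $e$ with $\rho_v$. For $v\in e$, let it be $0$. The stated property is the usual ray test for a polygon.

Let $e=uv$ and $f=wz$ have no common end. Cut the rays at a horizontal line above the drawing. The curves $\rho_u\cup e\cup\rho_v$ and $\rho_w\cup f\cup\rho_z$ lie in a half-plane and end on its boundary. They cross an odd number of times exactly when their ends alternate, that is, when $[u<w]+[u<z]+[v<w]+[v<z]=1$. Since $e$ and $f$ are disjoint, the same parity equals $x_\Gamma(e,w)+x_\Gamma(e,z)+x_\Gamma(f,u)+x_\Gamma(f,v)$. Hence $\langle e,f\rangle=0$.
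\end{proof}

A \emph{theta} is the union of three internally disjoint paths with the same two ends.

\begin{lemma}\label{le:identities}
Let $x$ be a side assignment of a subdivided graph.
\begin{enumerate}
\item[(a)] If an edge $uv$ has no end on a cycle $Z$, then $x(Z,u)=x(Z,v)$.
\item[(b)] Let $P_1,P_2,P_3$ be the paths of a theta. Let $p_i$ be an internal vertex of $P_i$, and let $Z_i$ be the cycle formed by the two paths other than $P_i$. Then $x(Z_1,p_1)+x(Z_2,p_2)+x(Z_3,p_3)=1$.
\item[(c)] Let $Z$ and $K$ be cycles, let $s\neq t$ be vertices of $Z$ that are not on $K$, and let $Q$ be a path from $s$ to $t$ along $Z$. Then
\[
x(K,s)+x(K,t)=\sum_{\substack{vw\in E(K)\\ v\in V(Q),\ w\notin V(Z)}}x(Z,w).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For edge sets $A$ and $B$, let $\langle A,B\rangle=\sum_{e\in A}\sum_{f\in B}\langle e,f\rangle$, and let $\partial A$ be the set of vertices incident to an odd number of edges of $A$. Collecting terms gives
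\begin{equation}\label{eq:bilinear}
\langle A,B\rangle=\sum_{w\in\partial B}x(A,w)+\sum_{u\in\partial A}x(B,u)+\sum_{u\in\partial A}\sum_{w\in\partial B}[u<w].
\end{equation}
In particular, for every edge $uv$ and every cycle $Z$,
\begin{equation}\label{eq:cycle}
\langle uv,Z\rangle=x(Z,u)+x(Z,v).
\end{equation}

(a) Here the left side of~\eqref{eq:cycle} is $0$, since $x$ is a side assignment.

(b) Let $a$ and $b$ be the common ends of the paths. Split $P_i$ at $p_i$ into a path $A_i$ containing $a$ and a path $B_i$ containing $b$. For $i\ne j$ the paths $A_i$ and $B_j$ are vertex-disjoint, so~\eqref{eq:bilinear} gives
\[
0=x(A_i,p_j)+x(B_j,p_i)+[p_i<p_j]+x(A_i,b)+x(B_j,a)+[a<p_j]+[p_i<b]+[a<b].
\]
Sum over the six ordered pairs $(i,j)$ with $i\ne j$. Each of the last five terms depends on at most one index, and cancels. The first two terms sum to $\sum_{i\ne j}x(P_i,p_j)=\sum_j x(Z_j,p_j)$. The third term equals $1$ for exactly three pairs. This proves (b).

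(c) By~\eqref{eq:bilinear}, we have $x(K,s)+x(K,t)=\sum_{e\in E(K)}\langle e,Q\rangle$. An edge $e$ with no end on $Q$ contributes $0$.

Let $e=vw$ be an edge of $K$ with $v$ on $Q$. Since $K$ avoids $s$ and $t$, the vertex $v$ is internal to $Q$. Since $Z$ has no chord, $w$ is either internal to $Q$ or not on $Z$. Hence $e$ shares no end with any edge of $Z$ outside $Q$. By~\eqref{eq:cycle}, it contributes $\langle e,Q\rangle=\langle e,Z\rangle=x(Z,v)+x(Z,w)$.

Every vertex common to $K$ and $Q$ is an end of two edges of $K$, so its terms cancel. The remaining terms are those in the statement.
\end{proof}

The next lemma is the core of the algorithm. It does not assume that the graph is connected, or even planar.

\begin{lemma}\label{le:realize}
Let $x$ be a side assignment of a subdivided graph $G$. Then $G$ has a planar drawing in which every $x$-unseparated set is unseparated. Its embedding can be computed from $x$ in polynomial time.
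\end{lemma}

\begin{proof}
We draw on the sphere and use induction on the number of vertices. Call a cycle $Z$ \emph{splitting} if $x(Z,\cdot)$ takes both values on the vertices not on $Z$.

\medskip\noindent\textbf{Case 1: No cycle is splitting.}
We find a drawing in which no cycle has vertices on both sides, so that every set is unseparated. If $G$ contains no theta, each of its blocks is a vertex, an edge, or a cycle, and $G$ can be drawn with all its cycles empty.

Suppose that $G$ contains a theta $\Theta$. The two branch vertices are not adjacent, so each of the three paths has an internal vertex. Define $p_i$ and $Z_i$ as in Lemma~\ref{le:identities}(b). If some vertex $q$ is not on $\Theta$, then $x(Z_i,p_i)=x(Z_i,q)$ for each $i$, as $Z_i$ is not splitting. Every edge of $\Theta$ lies on two of the cycles $Z_i$, so $\sum_i x(Z_i,q)=0$. This contradicts Lemma~\ref{le:identities}(b). Hence $\Theta$ contains all vertices. Any further edge would be a chord of some $Z_i$, so $G=\Theta$. In a planar drawing of $\Theta$, every cycle bounds a face.

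\medskip\noindent\textbf{Case 2: Some cycle $Z$ is splitting.}
For $i=0,1$, let $V_i$ be the set of vertices $w$ not on $Z$ with $x(Z,w)=i$, and let $G_i=G[V(Z)\cup V_i]$. Both $G_0$ and $G_1$ have fewer vertices than $G$. By Lemma~\ref{le:identities}(a), no edge joins $V_0$ to $V_1$. Thus $G=G_0\cup G_1$, and $G_0\cap G_1=Z$ because $Z$ has no chord.

The restriction of $x$ to $G_i$ is a side assignment. Let $\Gamma_i$ be the drawing of $G_i$ given by induction. The set $V_i$ is $x$-unseparated in $G_i$, because $G_i-V_i=Z$. Hence $V_i$ lies on one side of $Z$ in $\Gamma_i$. Every edge of $G_i$ outside $Z$ has an end in $V_i$, so all of $\Gamma_i$ lies in a closed disc $D_i$ bounded by $Z$. Gluing $D_0$ and $D_1$ along $Z$ gives a planar drawing $\Gamma$ of $G$ on the sphere.

Let $S$ be $x$-unseparated in $G$. Then $S\cap V(G_i)$ is $x$-unseparated in $G_i$, so it lies in one face of $G_i-S$ in $\Gamma_i$. We show that $S$ lies in one face of $G-S$ in $\Gamma$.

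\emph{Suppose that $S$ avoids $Z$.} Then $Z$ is a cycle of $G-S$, so $S\subseteq V_i$ for some $i$. Any two vertices of $S$ are joined in $\Gamma_i$ by a curve avoiding $G_i-S$. This curve avoids $Z$, so it stays in the interior of $D_i$. It therefore avoids $G-S$ in $\Gamma$.

\emph{Suppose that $S$ meets $Z$.} Any $s\in S\cap V_i$ is joined in $\Gamma_i$ to a vertex of $S\cap V(Z)$ by a curve avoiding $G_i-S$. Follow this curve from $s$ to its first point on $Z$. That point is a vertex of $S$, or is interior to an edge of $Z$ with an end in $S$. In the latter case, continue along the edge to that end. The resulting curve stays in $D_i$ and avoids $G-S$ in $\Gamma$. So every vertex of $S$ lies in the same face of $G-S$ as some vertex of $S\cap V(Z)$.

It remains to show that no cycle $K$ of $G-S$ separates two vertices $s,t\in S\cap V(Z)$. Project $\Gamma$ to the plane from a point of $D_0$ off the drawing, and take $x_\Gamma$ from Lemma~\ref{le:rays}. Now $V_1$ is inside $Z$ and $V_0$ is outside, so $x_\Gamma(Z,w)=x(Z,w)$ for all $w$ not on $Z$. The right side of Lemma~\ref{le:identities}(c) is therefore the same for $x_\Gamma$ and for $x$. Consequently,
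\[
x_\Gamma(K,s)+x_\Gamma(K,t)=x(K,s)+x(K,t)=0,
\]
and $s$ and $t$ lie on the same side of $K$.

\medskip\noindent\textbf{Running time.}
If $G$ contains a theta and a vertex outside it, then by the argument of Case~1 one of the three cycles of that theta is splitting. Otherwise $G$ is a theta or contains none, so it has linearly many cycles and we test them all. Each step of the recursion thus takes polynomial time.

To bound the number of steps, let $r(G)$ be the dimension of the cycle space of $G$, let $\ell(G)$ be the number of vertices on no cycle, and consider the integer $\Phi(G)=r(G)+\ell(G)-1$. In Case~2, counting edges, vertices, and components gives $r(G_0)+r(G_1)=r(G)+1$. A cycle of $G$ through $w\in V_i$ either lies in $G_i$, or contains a path of $G_i$ through $w$ that can be closed to a cycle along $Z$. So $\ell(G_0)+\ell(G_1)=\ell(G)$, and hence $\Phi(G_0)+\Phi(G_1)=\Phi(G)$. Also, $\Phi(G_i)\ge1$, since $G_i$ contains $Z$ and a vertex not on $Z$. The recursion therefore has at most $|V|+|E|$ leaves.
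\end{proof}

\begin{theorem}\label{th:sets}
Let $G$ be an $n$-vertex graph and let $S_1,\dots,S_k$, with $k\ge1$, be arbitrary sets of vertices. One can test in $O(kn^6)$ time whether $G$ has a planar drawing in which all of $S_1,\dots,S_k$ are unseparated. If so, the embedding of such a drawing can be computed in polynomial time.
\end{theorem}

\begin{proof}
If $G$ has more than $3n$ edges, it is not planar and we reject. Otherwise subdivide every edge once. This gives a subdivided graph $G'$ of size $O(n)$. The new vertices belong to no set $S_i$, so the answer does not change.

Form a linear system in the $O(n^2)$ unknowns $x(e,v)$ of $G'$. It contains the equation $\langle e,f\rangle=0$ for all edges $e,f$ with no common end. Further, for each nonempty $S_i$, fix a vertex $s_i\in S_i$ and a spanning forest of $G'-S_i$. Add the equation
\[
x(K,s)=x(K,s_i)
\]
for every fundamental cycle $K$ of that forest and every $s\in S_i$. Every cycle of $G'-S_i$ is a sum of fundamental cycles, and $x(K,s)$ is linear in $K$. So the solutions are exactly the side assignments $x$ for which all the sets $S_i$ are $x$-unseparated.

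If the required drawing exists, Lemma~\ref{le:rays} gives a solution. If a solution exists, Lemma~\ref{le:realize} gives the drawing. There are $O(kn^2)$ equations, so Gaussian elimination takes $O(kn^6)$ time.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:loose}
One can test in $O(n^7)$ time whether an arbitrary $n$-vertex clustered graph has a loose drawing, and compute the embedding of one in polynomial time if it does. If the clusters are $k$ arbitrary, possibly overlapping, nonempty vertex sets, the test takes $O(kn^6)$ time.
\end{theorem}

\begin{proof}
Add an isolated vertex $o$ to $G$. Apply Theorem~\ref{th:sets} to the sets $\mu$ and $(V\setminus\mu)\cup\{o\}$, for all clusters $\mu$. The second set is unseparated exactly when every cycle of $G[\mu]$ has all of $V\setminus\mu$ on the same side as $o$.

Given a loose drawing, place $o$ in the outer face. By Lemma~\ref{le:one}, all the sets are unseparated. Conversely, take a drawing on the sphere in which all the sets are unseparated, and project it to the plane from $o$. Every cluster then satisfies both conditions of Lemma~\ref{le:one}, so it has a fitting region. Finally, a clustered graph has $k<2n$ clusters.
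\end{proof}

Together with Lemma~\ref{le:nest}, this gives the following.

\begin{corollary}\label{cor:flat}
One can test in $O(n^7)$ time whether a flat clustered graph has a \zzc-drawing. The same holds for every clustered graph in which all clusters other than the root and its children induce connected subgraphs.
\end{corollary}

\section{Complexity of Nesting the Regions}\label{se:complexity}

We now show that one more level of disconnected clusters makes the problem hard.

\begin{theorem}\label{th:hard}
Deciding whether a clustered graph $C(G,T)$ has a \zzc-drawing is NP-hard, even if $G$ is biconnected and series-parallel, $T$ has height three, and every cluster other than the root has at most nine vertices.
\end{theorem}

\begin{proof}
We reduce from \textsc{Monotone Not-All-Equal 3-Sat}, that is, $2$-colorability of $3$-uniform hypergraphs, which is NP-complete~\cite{lovasz}. An instance has variables $1,\dots,p$ and clauses consisting of three distinct variables each. It asks for a truth assignment under which every clause has a true and a false variable. We may assume that every variable occurs in a clause. As in the reduction of~\cite{chk}, truth values are encoded by flipping parallel paths along a cycle.

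\medskip\noindent\textbf{Construction.}
For each clause $c$, take a $6$-cycle $H_c=(h_0,\dots,h_5)$ and six vertices $b_0,\dots,b_5$, where $b_t$ is adjacent to $h_t$ and $h_{t+1}$, with indices modulo $6$. These twelve vertices are private to $c$.

Add vertices $u_1,v_1,\dots,u_p,v_p$. Add edges to form a cycle $Z$ that visits them in this order and then follows the path $(h_0,h_1,h_2,h_3)$ of each clause in turn. For each variable $i$, add a path $P_i$ from $u_i$ to $v_i$ with one internal vertex $s_{c,i}$ for each clause $c$ containing $i$. The resulting graph $G$ arises from a cycle by doubling and subdividing edges, so it is biconnected and series-parallel.

For each clause $c=\{i,j,k\}$ with $i<j<k$, the root of $T$ has a child $\nu_c$, whose children are the clusters
\[
\mu_{c,i}=\{s_{c,i},h_2,h_4\},\qquad
\mu_{c,j}=\{s_{c,j},h_0,h_3\},\qquad
\mu_{c,k}=\{s_{c,k},h_1,h_5\}.
\]
All other vertices are children of the root. The construction takes polynomial time. When a clause is fixed, we omit the index $c$.

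\medskip\noindent\textbf{From an assignment to a drawing.}
Suppose that every clause has a true and a false variable. Draw $Z$ as a simple closed curve. Draw each path $(h_0,h_5,h_4,h_3)$ outside $Z$, and place the vertices $b_t$, so that each cycle $H_c$ and each triangle $(h_t,b_t,h_{t+1})$ bounds a bounded face. Draw $P_i$ close to the edge $u_iv_i$, inside $Z$ if $i$ is true and outside otherwise. There are two faces besides those bounded by the cycles $H_c$, the triangles, and the cycles $P_i+u_iv_i$. Call them $F^+$, inside $Z$, and $F^-$, outside $Z$.

Fix a clause $\{i,j,k\}$ with $i<j<k$. The boundary of $F^+$ visits $h_0,h_1,h_2,h_3$ and then those of $s_i,s_j,s_k$ whose variables are true, in this cyclic order. There are at most two of the latter. Join each of them to $H$ by a curve in $F^+$ as follows:
\begin{itemize}
\item $s_i$ is joined to $h_2$, and $s_k$ to $h_1$;
\item $s_j$ is joined to $h_3$ if $s_k$ is on the same face, and to $h_0$ otherwise.
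\end{itemize}
The possible pairs of curves are $\{s_ih_2,s_kh_1\}$, $\{s_jh_3,s_kh_1\}$, and $\{s_ih_2,s_jh_0\}$. In no pair do the ends alternate, so the curves can be drawn disjoint. Treat the false variables in the same way in $F^-$, with $h_5,h_4$ in place of $h_1,h_2$.

Let $R(\nu)$ be a thin neighborhood of the union of the three curves and the closed face bounded by $H$. It is a disc that fits $\nu$. For $\ell\in\{i,j,k\}$, extend the curve from $s_\ell$ through the face bounded by $H$ to the third vertex of $\mu_\ell$. The extended curve is simple and meets $G$ exactly in $\mu_\ell$. A sufficiently thin neighborhood of it fits $\mu_\ell$ and lies in $R(\nu)$. Doing this independently for each clause, and giving the root a large disc, yields a \zzc-drawing.

\medskip\noindent\textbf{From a drawing to an assignment.}
Consider any \zzc-drawing, and declare $i$ true if $P_i$ is drawn inside $Z$. Suppose, for a contradiction, that the variables $i<j<k$ of some clause all have the same value.

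First, we describe the embedding near $H$. The region $R(\nu)$ contains $H$, hence also its interior. Every vertex not on $H$ either is outside $\nu$ or has a neighbor outside $\nu$. So no vertex lies inside $H$, and the chordless cycle $H$ bounds a face $F$. Deleting the vertices of a triangle $(h_t,b_t,h_{t+1})$ leaves $G$ connected, so each of these triangles also bounds a face. On the sphere, these seven faces fill one side of the cycle $(h_0,b_0,h_1,b_1,\dots,h_5,b_5)$. Let $\Delta$ be the closed disc on the other side.

Second, we claim that
\begin{equation}\label{eq:claim}
\text{no curve in $\Delta\cap R(\nu)$ joins two distinct vertices of $H$.}
\end{equation}
Otherwise, take a simple such curve, let $h_t$ be one of its ends, and close it by an arc through $F$. This gives a simple closed curve in $R(\nu)$. It separates $b_{t-1}$ from $b_t$, because these two vertices can be joined outside $\Delta$ by a curve that crosses the arc once. But both vertices lie in the complement of $R(\nu)$, which is connected. This proves~\eqref{eq:claim}.

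Third, we find three disjoint curves. The path of $Z$ from $h_3$ to $h_0$ that avoids $h_1$ and $h_2$ cuts $\Delta$ into two closed discs, whose interiors lie on opposite sides of $Z$. One has $h_1,h_2$ on its boundary, and the other has $h_5,h_4$. By assumption, $P_i$, $P_j$, and $P_k$ lie in the same disc $\Delta'$. We assume it is the first one; otherwise replace $h_1,h_2$ with $h_5,h_4$ below. The boundary of $\Delta'$ is a cycle of $G$ that visits
\[
h_0,\ h_1,\ h_2,\ h_3,\ u_i,\ u_j,\ u_k
\]
in this cyclic order, and its only vertices in $\nu$ are $h_0,h_1,h_2,h_3$.

For $\ell\in\{i,j,k\}$, take a curve in $R(\mu_\ell)$ from $s_\ell$ to a vertex of $\mu_\ell$ on $H$. Follow it to its first point on the boundary of $\Delta'$. Since $R(\mu_\ell)$ avoids $G-\mu_\ell$, this point is a vertex of $\mu_\ell$ or is interior to an edge with an end in $\mu_\ell$. In the latter case, continue along the edge to that end; this stays in $R(\mu_\ell)$, because the region fits $\mu_\ell$. We obtain a curve $\lambda_\ell\subseteq\Delta'\cap R(\mu_\ell)$. The curve $\lambda_i$ ends at $h_2$, the curve $\lambda_k$ at $h_1$, and the curve $\lambda_j$ at $h_0$ or $h_3$. Since $R(\mu_\ell)\subseteq R(\nu)$, the three curves are pairwise disjoint by~\eqref{eq:claim}.

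For $\ell'\ne\ell$, the path $P_{\ell'}$ has no vertex in $\mu_\ell$, so it avoids $\lambda_\ell$. The three sets $P_\ell\cup\lambda_\ell$ are therefore pairwise disjoint. They contain curves in $\Delta'$ from $u_i$ to $h_2$, from $u_k$ to $h_1$, and from $u_j$ to $h_0$ or $h_3$. However, on the boundary of $\Delta'$ the pair $\{u_j,h_3\}$ alternates with $\{u_i,h_2\}$, and the pair $\{u_j,h_0\}$ alternates with $\{u_k,h_1\}$. So two of these curves meet, a contradiction. Hence every clause has a true and a false variable.
\end{proof}

\section{Open Problems}\label{se:open}

Loose drawings can be tested in polynomial time for all clustered graphs, while testing for \zzc-drawings is polynomial up to height two and NP-hard from height three on.

Three questions remain. First, our running time is dominated by Gaussian elimination, and we have not tried to optimize it. Is there a combinatorial algorithm for Theorem~\ref{th:sets} with nearly linear running time? Second, the reduction in Theorem~\ref{th:hard} uses the freedom to flip the paths $P_i$. Does the problem stay NP-hard when $G$ is triconnected? Third, Theorem~\ref{th:beta} is tight in the worst case, but its drawing may be far from optimal on a given instance. How well can the minimum number of edge-region crossings be approximated?

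\end{document}
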